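\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{A Near Min-Max Relation on Dicuts and Dijoins in Highly Connected Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Dicuts and Dijoins in Highly Connected Digraphs}
\institute{}
\maketitle

\begin{abstract}
A dicut of a digraph is a cut whose arcs all point the same way, and a dijoin is an arc set meeting all dicuts. Woodall conjectured that there are $\tau$ disjoint dijoins whenever all dicuts have at least $\tau$ arcs. The known guarantees stop at about $\tau/2$, even when the underlying undirected graph is $\tau$-edge-connected. We prove that if this graph has $n$ vertices and is $\Omega(\tau)$-edge-connected, then there are $\tau-O(\log^3 n)$ disjoint dijoins. Edge-connectivity $\omega(\log^6 n)$ already gives $(1-o(1))\tau$ disjoint dijoins, however large $\tau$ is. Both results extend to the weighted setting of Edmonds and Giles, where the exact min-max relation is false. The packings can be found in randomized polynomial time.
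\end{abstract}

\section{Introduction}
Let $D=(V,A)$ be a digraph with $n\geq 2$ vertices. For $\emptyset\neq U\subsetneq V$, we write $\delta^+(U)$ for the set of arcs leaving $U$ and $\delta^-(U)$ for the set of arcs entering it. Their union $\delta(U)$ is a \textit{cut}, and it is a \textit{dicut} if $\delta^-(U)=\emptyset$. An arc set that meets all dicuts is a \textit{dijoin}. Given weights $w:A\rightarrow\Z_{\geq 0}$, a \textit{packing} of dijoins in $(D,w)$ is a list of dijoins that uses each arc $e$ at most $w(e)$ times. No packing is larger than the weight of a dicut, and Edmonds and Giles \cite{EG} proposed that this is the only obstacle.

\begin{conjecture}[Edmonds-Giles]\label{conj:EG}
If every dicut of $(D,w)$ has weight at least $\tau$, then $(D,w)$ has a packing of $\tau$ dijoins.
\end{conjecture}

Schrijver \cite{Sch80} found a counterexample with $\tau=2$. It depends on arcs of weight $0$, and the case in which all weights equal $1$ is the open conjecture of Woodall \cite{Woo}.

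Conjecture \ref{conj:EG} is known for source-sink connected digraphs \cite{FY,Sch82}, for series-parallel graphs \cite{LW}, and for $\tau=2$ when the arcs of positive weight form a connected graph \cite{ADN}. Cornu\'ejols, Liu and Ravi \cite{CLRchordal} proved it for every orientation of a chordal graph. Outside such special classes, the known bounds are far from $\tau$. Shepherd and Vetta \cite{SV} conjectured that every weighted digraph packs $\Omega(\tau)$ dijoins. In the unweighted case there are always $\lfloor\tau/6\rfloor$ disjoint dijoins \cite{CLRapprox}, and the arcs can be split into a dijoin and a set meeting each dicut at least $\tau-1$ times \cite{ACZl}.

Several results use the edge-connectivity of the underlying undirected graph. A spanning tree is a dijoin, so $k$-edge-connectivity gives $\lfloor k/2\rfloor$ disjoint dijoins \cite{NW,Tut}. M\'esz\'aros \cite{Mes} obtained $q$ disjoint dijoins, for $q$ a prime power, under a condition slightly stronger than having $q-1$ disjoint spanning trees. If the graph is $6p$-edge-connected, there are $\lfloor\tau p/(2p+1)\rfloor$ disjoint dijoins \cite{CLRapprox}. If it is $\tau$-edge-connected, then for each $0<k<\tau$ the arcs split into two sets meeting every dicut at least $k$ and $\tau-k$ times, respectively \cite{ACZa}. None of these results guarantees substantially more than $\tau/2$ dijoins in a $\tau$-edge-connected digraph. We show that high connectivity gives almost all of the $\tau$ conjectured dijoins.

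\begin{theorem}\label{thm:main}
There is an absolute constant $C$ with the following property. Let $\tau$ be an integer and let $1\leq\lambda\leq\tau$. Suppose that every dicut of $(D,w)$ has weight at least $\tau$, and that every cut has weight $0$ or at least $\lambda$. Then $(D,w)$ has a packing of at least
\[
\tau-C\,\min\Big\{\frac{\tau^2}{\lambda^2},\ \frac{\tau}{\sqrt{\lambda}}\Big\}\,\log^3 n
\]
dijoins.
\end{theorem}

The condition involving $\lambda$ says that each component formed by the arcs of positive weight is $\lambda$-edge-connected, with weights read as multiplicities. There may be any number of components. The orientation and the arcs of weight $0$ are unrestricted. For unit weights, the two terms of the minimum give the following statements.

\begin{corollary}\label{cor:additive}
If the underlying graph of $D$ is $\Omega(\tau)$-edge-connected, where $\tau$ is the minimum size of a dicut, then $D$ has $\tau-O(\log^3 n)$ disjoint dijoins. Also, every orientation of a $k$-edge-connected graph has $k-O(\log^3 n)$ disjoint dijoins.
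\end{corollary}

\begin{corollary}\label{cor:asymptotic}
If the underlying graph of $D$ is $\lambda$-edge-connected and $\lambda/\log^6 n\rightarrow\infty$, then $D$ has $(1-o(1))\tau$ disjoint dijoins.
\end{corollary}

Thus Woodall's conjecture holds up to a polylogarithmic additive error in the first case, and asymptotically in the second. We do not settle the conjecture itself, and Theorem \ref{thm:main} gives nothing when $\lambda$ is bounded and $n$ is large. In the weighted setting some error term is necessary, even when $\lambda=\tau/2$ is arbitrarily large (see Section \ref{sec:conclusion}).

The proof removes random dijoins one at a time. The main step is to find a random dijoin that takes a small share of \textit{every} cut, while its marginals are \textit{exactly} those of an optimal fractional packing. Such a dijoin meets a nearly minimum dicut at least once, and barely more than once on average. The size of that dicut therefore decreases almost deterministically, which is why the error is far below the usual $\sqrt{\tau}$.

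The removal process belongs to the semi-random method of R\"odl \cite{Rod} and Kahn \cite{Kah}. Arndt et al. \cite{AMPSZ} use randomized rounding in a related way to color the intersection of two matroids. Sampling edges so as to preserve all cuts is due to Karger \cite{Kar}, and repairing the degrees of a sample by a flow appears in work on the asymmetric traveling salesman problem \cite{AGMOS,GHJS}.

We need some notation and four known results. Logarithms are natural. For an arc set $R$, let $\chi_R$ be its incidence vector, let $d^{\pm}_R(U):=|R\cap\delta^{\pm}(U)|$, and let $d_R:=d_R^++d_R^-$. We call $R$ an \textit{$\ell$-dijoin} if it has at least $\ell$ arcs in every dicut. We call $R$ \textit{$\kappa$-thick} if $d_R(U)=0$ or $d_R(U)\geq\kappa$ for every $U$. For $x\in\R^A$, let $\partial x\in\R^V$ be the vector of net outflows, so that $\partial x(U)=x(\delta^+(U))-x(\delta^-(U))$. We abbreviate $\partial\chi_R$ to $\partial R$.

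The first result is the polyhedral form of the Lucchesi-Younger theorem.

\begin{lemma}[\cite{EG,LY}]\label{lemma:LY}
If $x\in[0,1]^A$ has total value at least $1$ on every dicut, then $x$ is a convex combination of at most $|A|+1$ incidence vectors of dijoins.
\end{lemma}

\begin{lemma}[\cite{KS}]\label{lemma:count}
Let $R$ be $\kappa$-thick and let $j\geq 1$ be an integer. There are at most $n^{2j}$ distinct nonempty sets $R\cap\delta(U)$ of size at most $j\kappa$.
\end{lemma}

This is usually stated for connected graphs. To reduce to that case, pick one vertex in each component of $(V,R)$ and identify these vertices. The family of sets $R\cap\delta(U)$ does not change.

\begin{lemma}[\cite{Rac}]\label{lemma:racke}
There is a number $\alpha=\alpha(n)$ with $1\leq\alpha=O(\log n)$ such that every arc set $R$ has a family $\mathcal{S}$ of at most $n^4$ vertex sets with the following property. If $\xi\in\R^V$ sums to $0$ on each component of $(V,R)$ and $|\xi(S)|\leq d_R(S)$ for all $S\in\mathcal{S}$, then $|\xi(U)|\leq\alpha\, d_R(U)$ for all $U$.
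\end{lemma}

Indeed, R\"acke gives for each component a convex combination of decomposition trees. Each tree edge corresponds to a cut and has the capacity of that cut, and demands that can be routed in all the trees can be routed in the graph with congestion $O(\log n)$. By Carath\'eodory's theorem, a component with $k$ vertices needs at most $k^2$ trees. Each tree defines at most $2k$ cuts, and $\mathcal{S}$ consists of their shores.

\begin{lemma}[\cite{Fre}]\label{lemma:freedman}
Let $M_0,\ldots,M_t$ be a martingale whose increments have absolute value at most $b$ and whose conditional variances always sum to at most $v$. Then, for $x>0$,
\[
\Pr[\,|M_t-M_0|\geq x\,]\leq 2\exp\Big(-\frac{x^2}{2v+2bx/3}\Big).
\]
\end{lemma}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We first reduce to the case $\tau\leq 2n^2$. Delete loops, merge parallel arcs, and lower all weights above $\tau$ to $\tau$. The hypotheses are preserved because $\lambda\leq\tau$. Suppose that $\tau>2n^2$, and put $\theta:=n^2/\tau$. By Lemma \ref{lemma:LY} applied to $w/\tau$, we can write $w=\sum_J\mu_J\chi_J$ with at most $n^2$ dijoins $J$, where $\mu_J\geq0$ and $\sum_J\mu_J=\tau$. Put $\lfloor(1-\theta)\mu_J\rfloor$ copies of each $J$ in the packing. If $f_J$ is the fractional part of $(1-\theta)\mu_J$, then the unused weight is
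\[
w'=\theta w+\sum_J f_J\chi_J .
\]
Under $w'$, every dicut has weight at least $\tau':=n^2+\sum_J f_J\leq 2n^2$, and we have packed exactly $\tau-\tau'$ dijoins. Every cut has weight $0$ or at least $\lambda':=\max\{1,\theta\lambda\}\leq\tau'$. Since $\tau'/\lambda'\leq 2\tau/\lambda$ and $\tau'/\sqrt{\lambda'}\leq 2\tau/\sqrt{\lambda}$, it suffices to prove the theorem for $(D,w')$.

From now on, $\tau\leq 2n^2\leq n^3$ and all weights are at most $\tau$. Replace each arc $e$ of positive weight by $w(e)$ parallel arcs, and let $R_0$ be the set of these copies. The arcs of weight $0$ stay in $D$, and the words dicut and dijoin always refer to $D$. Then $R_0$ is a $\lambda$-thick $\tau$-dijoin, and we look for disjoint dijoins inside it.

\subsection{Finding a thin dijoin}

Call a partition $F_1,\ldots,F_r$ of an arc set $R$ \textit{balanced} if, for all $i\in[r]$, all $U$ and both signs,
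\begin{equation}\label{eq:balanced}
\Big|d^{\pm}_{F_i}(U)-\frac{d^{\pm}_R(U)}{r}\Big|\leq\frac{d_R(U)}{8r}.
\end{equation}

\begin{lemma}\label{lemma:partition}
Let $R$ be $\kappa$-thick with $\kappa\leq 2n^2$, and let $r$ be an integer with $1\leq r\leq\kappa/(2800\log n)$. Put each arc of $R$ in one of $r$ classes, independently and uniformly. The resulting partition is balanced with probability at least $1-n^{-10}$.
\end{lemma}
\begin{proof}
It suffices to check \eqref{eq:balanced} when $U$ lies in one component of $(V,R)$, since the general case follows by summing over the components. Such a set $U$ is determined by $R\cap\delta(U)$, when this is nonempty, up to complementation in its component.

Let $d:=d_R(U)>0$. The variable $d_{F_i}^{\pm}(U)$ is binomial, with mean $d_R^{\pm}(U)/r$ and variance at most $d/r$. By Lemma \ref{lemma:freedman}, it violates \eqref{eq:balanced} with probability at most $2e^{-d/(140r)}\leq 2n^{-20d/\kappa}$. Group the cuts by the integer $j\geq1$ with $j\kappa\leq d<(j+1)\kappa$. By Lemma \ref{lemma:count}, the total failure probability is at most
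\[
4r\sum_{j\geq1}n^{2j+2}\,n^{-20j}\leq 16n^{-14}\leq n^{-10}.
\]
This proves the lemma. \qed
\end{proof}

Each class of a balanced partition has only approximately the right share of a dicut. Drawing our dijoins from single classes would waste a fraction of $\tau$. We use two classes at a time, and let each one carry a flow that corrects the other.

\begin{theorem}\label{thm:thin}
Let $R$ be a $\kappa$-thick $\ell$-dijoin, where $0<\kappa\leq\ell$ and $1\leq \ell\leq 2n^2$. There is a probability distribution on the dijoins $J\subseteq R$ such that
\begin{enumerate}
\item[(a)] $\Pr[e\in J]=1/\ell$ for every $e\in R$, and
\item[(b)] every $J$ in its support satisfies $d_J(U)\leq \frac{C_0\log n}{\kappa}\,d_R(U)$ for all $U$, where $C_0:=14000$.
\end{enumerate}
\end{theorem}
\begin{proof}
If $\kappa<2800\log n$, then (b) holds for every $J\subseteq R$, and we apply Lemma \ref{lemma:LY} to $\chi_R/\ell$. Otherwise, let $r:=\lfloor\kappa/(2800\log n)\rfloor$ and take a balanced partition $F_1,\ldots,F_r$ of $R$. Define
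\[
\xi_i:=\partial F_i-\frac{1}{r}\,\partial R .
\]
Then $\sum_i\xi_i=0$ and $\xi_i(V)=0$. By \eqref{eq:balanced}, for all $i,j$ and $U$,
\begin{equation}\label{eq:classes}
|\xi_i(U)|\leq\frac{d_R(U)}{4r},\qquad \frac{3d_R(U)}{4r}\leq d_{F_j}(U)\leq\frac{5d_R(U)}{4r}.
\end{equation}
In particular, $|\xi_i(U)|\leq d_{F_j}(U)/2$. By the Gale-Hoffman theorem (see \cite[Corollary 11.2f]{Sch03}), there is a vector $z_{ij}$ supported on $F_j$, with entries in $[-\frac12,\frac12]$, such that $\partial z_{ij}=\xi_i$. We center these flows by setting
\begin{equation}\label{eq:center}
\bar z_{ij}:=z_{ij}-\frac1r\sum_{k=1}^r z_{kj}.
\end{equation}
The vector $\bar z_{ij}$ is supported on $F_j$ and has entries in $[-1,1]$. We have $\sum_i\bar z_{ij}=0$, and $\partial\bar z_{ij}=\xi_i$ still holds because $\sum_k\xi_k=0$. For $i,j\in[r]$, possibly equal, let
\begin{equation}\label{eq:fractional}
x_{ij}:=\frac{r}{2\ell}\Big((\chi_{F_i}-\bar z_{ji})+(\chi_{F_j}-\bar z_{ij})\Big).
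\end{equation}
This vector is supported on $F_i\cup F_j$, and its entries lie in $[0,2r/\ell]\subseteq[0,1]$. Moreover,
\[
\partial x_{ij}=\frac{r}{2\ell}\big(\partial F_i-\xi_j+\partial F_j-\xi_i\big)=\frac{\partial R}{\ell},
\qquad
\frac{1}{r^2}\sum_{i,j}x_{ij}=\frac{\chi_R}{\ell}.
\]
If $\delta^+(U)$ is a dicut, then $x_{ij}(\delta^+(U))=\partial x_{ij}(U)=d_R(U)/\ell\geq1$. So Lemma \ref{lemma:LY} writes $x_{ij}$ as a convex combination of dijoins, all contained in $F_i\cup F_j$.

Choose $(i,j)\in[r]^2$ uniformly and draw $J$ from this combination. The average of the $x_{ij}$ computed above gives (a). By \eqref{eq:classes}, we have $d_J(U)\leq 5d_R(U)/(2r)$. Since $r\geq\kappa/(5600\log n)$, this gives (b). \qed
\end{proof}

\subsection{Removing the dijoins}

With $\alpha$ as in Lemma \ref{lemma:racke}, put $c:=\tau/\lambda\geq1$ and
\begin{equation}\label{eq:parameters}
h:=2C_0\,c\log n,\qquad
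\Delta:=\Big\lceil 1000\min\big\{c\,h\log n,\ \alpha\sqrt{\tau h\log n}\big\}\Big\rceil .
\end{equation}
Then $\Delta=O(\min\{\tau^2/\lambda^2,\tau/\sqrt\lambda\}\log^2 n)$, so our goal is to find $\tau-O(\Delta\log n)$ disjoint dijoins. We may assume that $\tau\geq3\Delta$. This implies $\tau\geq h\log n$, and hence
\begin{equation}\label{eq:delta}
\Delta\geq1000\,h\log n\geq 4h .
\end{equation}

We follow a deterministic schedule. Let $a_0:=\tau$, and as long as $a_t\geq 3\Delta$, let
\begin{equation}\label{eq:schedule}
\ell_t:=\lceil a_t-\Delta\rceil,\qquad \kappa_t:=\frac{a_t}{2c},\qquad a_{t+1}:=a_t\Big(1-\frac1{\ell_t}\Big).
\end{equation}
Here $a_t$ is the predicted size of a minimum dicut after $t$ steps, and $\Delta$ is a safety margin. Let $T$ be the first index with $a_T<3\Delta$. For $t<T$, we have $\kappa_t\leq\ell_t$ and
\begin{equation}\label{eq:step}
1\leq a_t-a_{t+1}=\frac{a_t}{\ell_t}\leq 1+\frac{\Delta}{a_t-\Delta}\leq\frac32 .
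\end{equation}
Therefore $T\leq\tau\leq n^3$ and $a_T\geq2\Delta$. The numbers $a_t-\Delta$ with $t<T$ lie in $[1,\tau]$ and differ by at least $1$, so their reciprocals sum to at most $1+\log\tau$. Summing \eqref{eq:step} yields
\begin{equation}\label{eq:T}
T\geq\tau-\Delta(4+\log\tau)=\tau-O(\Delta\log n).
\end{equation}

Starting from $R_0$, we construct sets $R_0\supseteq R_1\supseteq\cdots$, and we write $d_t$ and $d_t^{\pm}$ for $d_{R_t}$ and $d^{\pm}_{R_t}$. At each time $t<T$, consider two conditions:
\begin{enumerate}
\item[(I)] $d_t(U)\geq\kappa_t$ for every $U$ with $d_0(U)>0$;
\item[(II)] $d_t(U)\geq a_t-\Delta$ for every dicut $\delta^+(U)$.
\end{enumerate}
If both hold, then $R_t$ is a $\kappa_t$-thick $\ell_t$-dijoin. We then draw a dijoin $J_t\subseteq R_t$ by Theorem \ref{thm:thin} and set $R_{t+1}:=R_t\setminus J_t$. If a condition fails, or if $t=T$, we stop. Let $\rho$ be the time at which we stop. Both conditions hold at time $0$. By \eqref{eq:T}, it remains to show that $\rho=T$ with positive probability.

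Conditioned on the history up to a time $u<\rho$, each arc of $R_u$ belongs to $J_u$ with probability $1/\ell_u$, and
\begin{equation}\label{eq:thin}
d_{J_u}(U)\leq\frac{h}{a_u}\,d_u(U)\quad\text{for every }U .
\end{equation}
We write $\E_u$ for expectation conditioned on this history.

\begin{lemma}\label{lemma:deviation}
Let $0\leq s\leq t\leq T$ and condition on a history up to time $s$ with $s\leq\rho$. Fix an arc set $B$, and put $M_u:=|B\cap R_u|/a_u$ and $Y_u:=|B\cap J_u|$. Let $\sigma$ be a stopping time with $s\leq\sigma\leq\min\{t,\rho\}$. Suppose that $Y_u\leq y$ and $\E_uY_u\leq\mu$ whenever $s\leq u<\sigma$. Then, for $x>0$,
\[
\Pr[\,|M_\sigma-M_s|\geq x\,]\leq2\exp\Big(-\frac{x^2a_t}{y(4\mu+x)}\Big).
\]
\end{lemma}
\begin{proof}
We have $\E_uY_u=|B\cap R_u|/\ell_u$, so \eqref{eq:schedule} gives
\[
M_{u+1}-M_u=\frac{\E_uY_u-Y_u}{a_{u+1}} .
\]
Thus $M$, stopped at $\sigma$, is a martingale whose increments have absolute value at most $y/a_t$. By \eqref{eq:step}, its conditional variances sum to at most $y\mu\sum_{u<t}a_{u+1}^{-2}\leq2y\mu/a_t$. Now apply Lemma \ref{lemma:freedman}. \qed
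\end{proof}

\subsection{Preserving the connectivity}

The arcs of a dijoin can be strongly correlated, so a union bound over all cuts of $R_0$ would be too weak. Instead, we start to follow a cut only when it becomes small. By \eqref{eq:thin}, this happens before it can violate a condition. By Lemma \ref{lemma:count}, few cuts are small at any one time.

\begin{theorem}\label{thm:connectivity}
The probability that $\rho<T$ and (I) fails at time $\rho$ is at most $1/8$.
\end{theorem}
\begin{proof}
Suppose that (I) fails for $U$ at time $\rho$, and put $M_u:=d_u(U)/a_u$. Then $M_0\geq1/c$ and $M_\rho<1/(2c)$. Let $s$ be the smallest index such that $M_u\leq1/c$ for all $s\leq u\leq\rho$. If $s=0$, then $M_s=1/c$. If $s>0$, then $M_{s-1}>1/c$, and \eqref{eq:thin} gives $M_s\geq(1-h/a_{s-1})M_{s-1}$. In both cases,
\begin{equation}\label{eq:entry}
\frac{3}{4c}\leq M_s\leq\frac1c ,
\end{equation}
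and in particular $s<\rho$.

Now fix $s$ and a history up to time $s$ with $s<\rho$. A set $B=R_s\cap\delta(U)$ satisfying \eqref{eq:entry} has at most $2\kappa_s$ arcs. Since $R_s$ is $\kappa_s$-thick, there are at most $n^4$ such sets. Fix one of them, and note that it determines $d_u(U)=|B\cap R_u|$ for all $u\geq s$. Let $\sigma$ be the first time $u\geq s$ at which $u=\rho$ or $M_u>1/c$. Before time $\sigma$, inequalities \eqref{eq:thin} and \eqref{eq:step} give $Y_u\leq h/c$ and $\E_uY_u\leq3/(2c)$.

In the event described in the first paragraph, $\sigma=\rho$ and $M_s-M_\sigma\geq1/(4c)$. By Lemma \ref{lemma:deviation} with $t=T$ and by \eqref{eq:delta}, this has probability at most
\[
2\exp\Big(-\frac{a_T}{100h}\Big)\leq 2\exp\Big(-\frac{\Delta}{50h}\Big)\leq2n^{-20}.
\]
Summing over $B$ and over the at most $n^3$ values of $s$ gives $2n^{-13}\leq1/8$. \qed
\end{proof}

\subsection{Preserving the dicuts}

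\begin{theorem}\label{thm:dicuts}
The probability that $\rho<T$ and (II) fails at time $\rho$ is at most $1/8$.
\end{theorem}
\begin{proof}
There are two cases, according to the term that attains the minimum in \eqref{eq:parameters}.

\paragraph{\textbf{Case 1}:} $\Delta\geq1000\,c\,h\log n$.

For a dicut $\delta^+(U)$, define its \textit{deficit} $g_u:=a_u-d_u(U)$. Suppose that (II) fails for this dicut at time $\rho$. Then $g_0\leq0$ and $g_\rho>\Delta$. Let $s\geq1$ be the smallest index such that $g_u\geq\Delta/2$ for all $s\leq u\leq\rho$. By \eqref{eq:thin},
\[
d_s(U)\geq\Big(1-\frac{h}{a_{s-1}}\Big)\Big(a_{s-1}-\frac\Delta2\Big)\geq a_s-\frac\Delta2-h .
\]
Together with \eqref{eq:delta}, this shows that
\begin{equation}\label{eq:entry2}
\Delta/2\leq g_s\leq3\Delta/4 ,
\end{equation}
and in particular $s<\rho$.

Fix $s$ and a history up to time $s$ with $s<\rho$. For a dicut satisfying \eqref{eq:entry2}, the set $R_s\cap\delta^+(U)$ is nonempty and has at most $a_s=2c\kappa_s$ arcs. By Lemma \ref{lemma:count}, there are at most $n^{2\lceil2c\rceil}\leq n^{6c}$ such sets. Fix one of them, and let $\sigma$ be the first time $u\geq s$ at which $u=\rho$ or $g_u<\Delta/2$. For $s\leq u<\sigma$, put
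\[
Z_u:=d_{J_u}(U)-1,\qquad \beta_u:=\frac{a_u}{\ell_u}-1\leq\frac{\Delta}{\ell_u},
\]
so that $g_{u+1}=g_u+Z_u-\beta_u$.

The key point is that $Z_u\geq0$, because $J_u$ is a dijoin. We also have $Z_u\leq h$, by \eqref{eq:thin} and $d_u(U)\leq a_u$. Finally,
\[
\E_uZ_u=\frac{d_u(U)}{\ell_u}-1=\beta_u-\frac{g_u}{\ell_u}\leq\beta_u-\frac{\Delta}{2\ell_u}\leq\frac{\beta_u}{2}.
\]
Since $e^z\leq1+2z$ for $z\in[0,1]$, it follows that
\[
\E_u\,e^{Z_u/h}\leq1+\beta_u/h\leq e^{\beta_u/h}.
\]
Hence $e^{g_u/h}$, stopped at $\sigma$, is a supermartingale. In the event described in the first paragraph of this case, $\sigma=\rho$ and $g_\sigma>\Delta$. By Markov's inequality and \eqref{eq:entry2}, this has probability at most $e^{-\Delta/(4h)}\leq n^{-250c}$. Summing over the sets and over $s$ gives at most $n^{3+6c-250c}\leq1/8$.

\paragraph{\textbf{Case 2}:} $\Delta\geq1000\,\alpha\sqrt{\tau h\log n}$.

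Now there may be too many small dicuts to follow individually. However, the size of a dicut is a net outflow, so it is controlled by the family $\mathcal{S}$ that Lemma \ref{lemma:racke} provides for $R_0$. We may discard the sets $S\in\mathcal{S}$ with $d_0(S)=0$. Put $m_S:=d_0(S)/\tau$ and $\eta_t:=\Delta/(2\alpha a_t)\leq1/4$. Say that $S$ is \textit{on track} at time $t$ if, for both signs,
\begin{equation}\label{eq:track}
\Big|\frac{d_t^{\pm}(S)}{a_t}-\frac{d_0^{\pm}(S)}{\tau}\Big|\leq\eta_t\,m_S .
\end{equation}

Suppose that every $S\in\mathcal{S}$ is on track at time $t$. The vector $\xi:=\partial R_t/a_t-\partial R_0/\tau$ sums to $0$ on each component of $(V,R_0)$, and $|\xi(S)|\leq2\eta_td_0(S)/\tau$ for $S\in\mathcal{S}$. By Lemma \ref{lemma:racke}, we have $|\xi(U)|\leq\Delta d_0(U)/(a_t\tau)$ for all $U$. For a dicut $\delta^+(U)$, this gives
\[
d_t(U)=a_t\Big(\frac{d_0(U)}{\tau}+\xi(U)\Big)\geq(a_t-\Delta)\,\frac{d_0(U)}{\tau}\geq a_t-\Delta .
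\]
So (II) can fail only if some $S\in\mathcal{S}$ goes off track.

Fix $S$, a sign, and a time $t<T$. We bound the probability that $t\leq\rho$, that $t$ is the first time $S$ is off track, and that \eqref{eq:track} fails for this sign. Let $\sigma$ be the first time $u$ at which $u=t$, or $u=\rho$, or $S$ is off track. Before time $\sigma$ we have $d_u(S)\leq2m_Sa_u$. By \eqref{eq:thin} and \eqref{eq:step}, Lemma \ref{lemma:deviation} applies with $s=0$, $B=\delta^{\pm}(S)$, $y=2hm_S$, $\mu=3m_S$ and $x=\eta_tm_S$. The probability is therefore at most
\[
2\exp\Big(-\frac{\eta_t^2a_t}{25h}\Big)\leq2\exp\Big(-\frac{\Delta^2}{100\,\alpha^2h\tau}\Big)\leq2n^{-20}.
\]
Summing over the sets, signs and times gives at most $4n^{-13}\leq1/8$. \qed
\end{proof}

By Theorems \ref{thm:connectivity} and \ref{thm:dicuts}, we have $\rho=T$ with probability at least $3/4$. In that event $J_0,\ldots,J_{T-1}$ are disjoint dijoins in $R_0$, and \eqref{eq:T} completes the proof of Theorem \ref{thm:main}.

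\section{Polynomial-time algorithms}

Algorithm \ref{alg:pack} carries out the removal process, and Algorithm \ref{alg:thin} draws a single dijoin. We do not need to test whether a partition is balanced, or to construct the family $\mathcal{S}$. If a required flow or convex decomposition does not exist, the run is abandoned. Every completed run returns a valid packing of the size promised by Theorem \ref{thm:main}.

\begin{algorithm}[htbp]
\caption{{\sc NearOptimalPacking}}\label{alg:pack}
\begin{algorithmic}[1]
\Require A weighted digraph $(D,w)$ and numbers $\tau,\lambda$ as in Theorem \ref{thm:main}.
\Ensure A packing $\mathcal{J}$ of dijoins, stored with multiplicities.
\State Reduce to $\tau\leq2n^2$ as in Section \ref{sec:proof}, and let $\mathcal{J}$ consist of the dijoins removed;
\State Form $R_0$ and compute $\Delta$ from \eqref{eq:parameters};
\State $t\gets0$ and $a_0\gets\tau$;
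\While{$a_t\geq3\Delta$}
\State Compute $\ell_t$, $\kappa_t$ and $a_{t+1}$ from \eqref{eq:schedule};
\State $J_t\gets$ \Call{ThinDijoin}{$R_t,\kappa_t,\ell_t$};
\State $\mathcal{J}\gets\mathcal{J}+J_t$, $R_{t+1}\gets R_t\setminus J_t$, and $t\gets t+1$;
\EndWhile
\State \Return $\mathcal{J}$.
\end{algorithmic}
\end{algorithm}

\begin{algorithm}[htbp]
\caption{{\sc ThinDijoin}}\label{alg:thin}
\begin{algorithmic}[1]
\Require An arc set $R$ and numbers $\kappa,\ell$.
\Ensure A random dijoin $J\subseteq R$.
\State $r\gets\lfloor\kappa/(2800\log n)\rfloor$ and $x\gets\chi_R/\ell$;
\If{$r\geq1$}
\State Partition $R$ at random into $F_1,\ldots,F_r$;
\State Compute all the flows $z_{ij}$ and center them as in \eqref{eq:center};
\State Choose $(i,j)\in[r]^2$ uniformly and set $x\gets x_{ij}$ as in \eqref{eq:fractional};
\EndIf
\State Write $x$ as a convex combination of incidence vectors of dijoins;
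\State \Return a dijoin drawn from this combination.
\end{algorithmic}
\end{algorithm}

\begin{lemma}
A run of Algorithm \ref{alg:pack} takes polynomial time and is completed with probability at least $1/2$.
\end{lemma}
\begin{proof}
Compare the algorithm with an ideal process that makes the same random choices, but replaces any unbalanced partition by a balanced one. The analysis of Section \ref{sec:proof} applies to the ideal process, so it reaches time $T$ with probability at least $3/4$. By Lemma \ref{lemma:partition}, it makes a replacement with probability at most $Tn^{-10}\leq n^{-7}<1/4$. This proves the bound on the success probability.

After the reduction, $|R_0|\leq2n^4$ and $T\leq2n^2$. Each iteration solves $r^2\leq4n^4$ maximum flow problems and computes one convex decomposition. The dicut inequalities can be separated by minimum cut computations, so the decomposition in Lemma \ref{lemma:LY} can be found in polynomial time \cite{GLS}. The reduction itself needs one such decomposition. Finally, the $\ell_t$ are integers bounded by $2n^2$, so all the numbers $a_t$ have polynomial encoding length. \qed
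\end{proof}

Repeating abandoned runs, we obtain the packing in expected polynomial time.

\section{Conclusion and discussion}\label{sec:conclusion}

We have shown that the conjectures of Woodall and of Edmonds and Giles hold up to an additive $O(\log^3 n)$ when the edge-connectivity is proportional to $\tau$, and up to a factor $1-o(1)$ under polylogarithmic edge-connectivity. By planar duality, Corollary \ref{cor:additive} also shows that every orientation of a simple planar graph with $n$ vertices and girth $k$ has $k-O(\log^3n)$ disjoint feedback arc sets.

The error term in Theorem \ref{thm:main} cannot be removed altogether. Take Schrijver's example (see \cite[Figure 1]{CLRchordal}) and multiply its weights by an odd integer $\lambda$. The arcs of positive weight form three paths with three arcs each, and the hypotheses hold with $\tau=2\lambda$. In a packing of $2\lambda$ dijoins, the six minimum dicuts force each dijoin to take from each path either the middle arc alone or the two end arcs alone. They also force all weights to be used up. The four remaining minimal dicuts then force each dijoin to take an odd number of middle arcs. The middle arcs would thus be used an even number of times in total, whereas their total weight $3\lambda$ is odd.

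Two questions remain. The first is whether every orientation of a $k$-edge-connected graph has $k-o(k)$, or even $k-O(1)$, disjoint dijoins, with no dependence on $n$. The second is whether the connectivity assumption can be dropped from Corollary \ref{cor:asymptotic}. Without it there can be exponentially many nearly minimum dicuts, as in a union of many long paths from a source to a sink. A dijoin would then have to respect such paths, in addition to having the right marginals.

\begin{thebibliography}{99}

\bibitem{ACZa} Abdi, A., Cornu\'ejols, G., Zambelli, G.: Arc connectivity and submodular flows in digraphs. Combinatorica \textbf{44} (2024). arXiv:2310.19472

\bibitem{ACZl} Abdi, A., Cornu\'ejols, G., Zlatin, M.: On packing dijoins in digraphs and weighted digraphs. SIAM J. Discrete Math. \textbf{37}(4), 2417--2461 (2023)

\bibitem{ADN} Abdi, A., Dalirrooyfard, M., Neuwohner, M.: Strong orientation of a connected graph for a crossing family. Oper. Res. Lett. (2025)

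\bibitem{AMPSZ} Arndt, S., Moseley, B., Pruhs, K., Swamy, C., Zlatin, M.: Approximation algorithms for matroid-intersection coloring with applications to Rota's basis conjecture. arXiv:2604.03735 (2026)

\bibitem{AGMOS} Asadpour, A., Goemans, M.X., M\k{a}dry, A., Oveis Gharan, S., Saberi, A.: An $O(\log n/\log\log n)$-approximation algorithm for the asymmetric traveling salesman problem. Oper. Res. \textbf{65}(4), 1043--1061 (2017)

\bibitem{CLRapprox} Cornu\'ejols, G., Liu, S., Ravi, R.: Approximately packing dijoins via nowhere-zero flows. Combinatorica \textbf{45} (2025). arXiv:2311.04337

\bibitem{CLRchordal} Cornu\'ejols, G., Liu, S., Ravi, R.: A min-max relation on dicuts and dijoins in weighted chordal digraphs. arXiv:2501.10918 (2025)

\bibitem{EG} Edmonds, J., Giles, R.: A min-max relation for submodular functions on graphs. Ann. Discrete Math. \textbf{1}, 185--204 (1977)

\bibitem{FY} Feofiloff, P., Younger, D.H.: Directed cut transversal packing for source-sink connected graphs. Combinatorica \textbf{7}, 255--263 (1987)

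\bibitem{Fre} Freedman, D.A.: On tail probabilities for martingales. Ann. Probab. \textbf{3}(1), 100--118 (1975)

\bibitem{GHJS} Goemans, M.X., Harvey, N.J.A., Jain, K., Singh, M.: A randomized rounding algorithm for the asymmetric traveling salesman problem. arXiv:0909.0941 (2009)

\bibitem{GLS} Gr\"otschel, M., Lov\'asz, L., Schrijver, A.: Geometric Algorithms and Combinatorial Optimization. Springer (1988)

\bibitem{Kah} Kahn, J.: Asymptotics of the chromatic index for multigraphs. J. Combin. Theory Ser. B \textbf{68}(2), 233--254 (1996)

\bibitem{Kar} Karger, D.R.: Random sampling in cut, flow, and network design problems. Math. Oper. Res. \textbf{24}(2), 383--413 (1999)

\bibitem{KS} Karger, D.R., Stein, C.: A new approach to the minimum cut problem. J. ACM \textbf{43}(4), 601--640 (1996)

\bibitem{LW} Lee, O., Wakabayashi, Y.: Note on a min-max conjecture of Woodall. J. Graph Theory \textbf{38}(1), 36--41 (2001)

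\bibitem{LY} Lucchesi, C.L., Younger, D.H.: A minimax theorem for directed graphs. J. London Math. Soc. (2) \textbf{17}, 369--374 (1978)

\bibitem{Mes} M\'esz\'aros, A.: A note on disjoint dijoins. Combinatorica \textbf{38}, 1485--1488 (2018)

\bibitem{NW} Nash-Williams, C.St.J.A.: Edge-disjoint spanning trees of finite graphs. J. London Math. Soc. \textbf{36}, 445--450 (1961)

\bibitem{Rac} R\"acke, H.: Optimal hierarchical decompositions for congestion minimization in networks. In: Proc. 40th STOC, pp. 255--264 (2008)

\bibitem{Rod} R\"odl, V.: On a packing and covering problem. European J. Combin. \textbf{6}(1), 69--78 (1985)

\bibitem{Sch80} Schrijver, A.: A counterexample to a conjecture of Edmonds and Giles. Discrete Math. \textbf{32}, 213--214 (1980)

\bibitem{Sch82} Schrijver, A.: Min-max relations for directed graphs. Ann. Discrete Math. \textbf{16}, 261--280 (1982)

\bibitem{Sch03} Schrijver, A.: Combinatorial Optimization: Polyhedra and Efficiency. Springer (2003)

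\bibitem{SV} Shepherd, F.B., Vetta, A.: Visualizing, finding and packing dijoins. In: Graph Theory and Combinatorial Optimization, pp. 219--254. Springer (2005)

\bibitem{Tut} Tutte, W.T.: On the problem of decomposing a graph into $n$ connected factors. J. London Math. Soc. \textbf{36}, 221--230 (1961)

\bibitem{Woo} Woodall, D.R.: Menger and K\"onig systems. In: Theory and Applications of Graphs. Lecture Notes in Mathematics, vol. 642, pp. 620--635. Springer (1978)

\end{thebibliography}

\end{document}
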